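\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{app}[prop]{Application}

\begin{document}

\title[Wave cascades with degenerate couplings]{Exact controllability of cascades of wave equations with degenerate nonlinear couplings}
\author{Claude}
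\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a cascade of $n$ wave equations, with arbitrary speeds, on a smooth bounded domain of $\R^N$. One localized control acts on the first equation. Each unknown drives the next one through a nonlinear coupling that may vanish to high order at the origin, so the linearized system need not be controllable. We prove global exact controllability between smooth states, in every time larger than the geometric control time, as soon as the couplings map $\R$ onto $\R$. This covers all odd powers, and the condition cannot be dropped. For even powers we show that, in contrast with heat equations, global exact controllability survives in a longer time, independent of the data. These results answer two questions of Zhang, who had treated two strings with a cubic coupling. We also obtain a local theorem for systems with feedback terms, and a global theorem for two equations with one boundary control. As Le Balc'h did for the heat equation, we steer a linear equation by a control that is a power of a regular function.
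\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Throughout the paper, $\Omega\subset\R^N$, $N\ge1$, is a bounded connected open set with $C^\infty$ boundary, and $\omega$ is a nonempty relatively open subset of $\Ob$. We fix $n\ge2$ and speeds $c_1,\dots,c_n>0$, and write $\Box_j=\partial_t^2-c_j^2\Delta$. Our object is the system
\begin{equation}\tag{NL}\label{NL}
\left\{\begin{array}{ll}
\Box_1y_1=F_1(y_1,\dots,y_n)+h&\text{in }(0,T)\times\Omega,\\
\Box_jy_j=F_j(y_{j-1},\dots,y_n)&\text{in }(0,T)\times\Omega,\quad 2\le j\le n,\\
y=0&\text{on }(0,T)\times\partial\Omega,
\end{array}\right.
\end{equation}
where the $F_j$ are smooth and vanish at the origin. The \emph{state} is $(y,\partial_ty)$. The only \emph{control} is the scalar function $h$, supported in $(0,T)\times\omega$. The question is that of \textbf{exact controllability}: can every state be driven to every other one in time $T$?

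\subsection{Context}
Let $T(\omega)\in[0,\infty]$ be the infimum of the times $T$ for which there are a compact set $K\subset\omega$ and a constant $C$ such that
\[
\norm{\varphi(0)}_{L^2}^2+\norm{\partial_t\varphi(0)}_{H^{-1}}^2\le C\int_0^T\!\!\int_K\varphi^2
\]
for all solutions of $\partial_t^2\varphi=\Delta\varphi$ with Dirichlet conditions. The basic result on a single equation is due to Bardos, Lebeau and Rauch.

\begin{theo}[\cite{BLR}; see also \cite{LLTT}]
Assume that no line has a contact of infinite order with $\partial\Omega$, and that every generalized ray of unit speed meets $\omega$ at some time in $(0,T)$. Then $T(\omega)\le T$.
\end{theo}

For instance, $T(\Ob)=0$, and $T(\omega)=2\max(a,1-b)$ if $\omega=(a,b)$ and $\Omega=(0,1)$. We always assume $T(\omega)<\infty$, and we call
\[
T^*=T(\omega)/\min_jc_j
\]
the \emph{geometric control time} of \eqref{NL}.

Linear cascades with one control have been studied in detail. See Rosier and de Teresa \cite{RT}, Alabau-Boussouira and L\'eautaud \cite{AL}, and Dehman, Le Rousseau and L\'eautaud \cite{DLL} for two equations, and Alabau-Boussouira \cite{AB} for $n$ equations.

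\subsection{Linearization}
If all the numbers $\partial F_j/\partial y_{j-1}(0)$ are nonzero, one can try to deduce local results from the linear theory. In one space dimension, this was done for two equations by Zhang \cite{Z}, following the work of Alabau-Boussouira, Coron and Olive \cite{ACO} on first order systems. Both papers use the \emph{fictitious control method}: one puts a control in each equation, and then removes the extra ones by an algebraic argument.

If one of these numbers vanishes, the linearized system at zero is not controllable. Coron's \emph{return method} \cite[Chapter 6]{C} then asks for a trajectory from $0$ to $0$ along which the couplings are active. Finding such a trajectory is the main obstacle. A second one appears when $N\ge2$. The set $\omega$ must in general touch the boundary, as in a ball. There the Dirichlet condition makes the coupling degenerate along \emph{every} trajectory.

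\subsection{The power cascade}
The model problem is
\begin{equation}\tag{Casc}\label{Casc}
\Box_1y_1=h,\qquad \Box_jy_j=f_j(y_{j-1})\quad(2\le j\le n),\qquad y|_{\partial\Omega}=0,
\end{equation}
where $f_j\in C^\infty(\R)$ vanishes at $0$ to a finite order $p_j\ge1$. We write (Power) for the case $f_j(s)=s^{p_j}$. To our knowledge, the only earlier result with a degenerate coupling is the following.

\begin{theo}[\cite{Z}]\label{zhang}
Let $N=1$, $n=2$, $p_2=3$, and let $\omega$ be an interval. Then \textup{(Power)} is globally exactly controllable, between sufficiently regular compatible states, in every time $T>T^*$.
\end{theo}

Zhang builds the return trajectory by hand. He adapts the construction of Coron, Guerrero and Rosier \cite{CGR} for two heat equations, which was extended to three heat equations in \cite{CG}. In \cite[Section 4.2]{Z} he leaves two cases open: the \textbf{higher odd powers}, for which the computations keep growing, and the \textbf{even powers}, to which the method does not apply. For even powers there is a real obstruction in short time. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$, and $\rho>0$ the first eigenfunction.

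\begin{prop}\label{obstruction}
If $f_j(\R)\ne\R$ for some $j$, then \eqref{Casc} is not globally exactly controllable in any time $T\le\pi/(c_j\sqrt{\lambda_1})$, even if $\omega=\Ob$.
\end{prop}

\begin{proof}
Say $f_j\ge-M$, and put $\mu=c_j\sqrt{\lambda_1}$. A solution starting from rest satisfies
\[
\int_\Omega y_j(T)\rho=\int_0^T\frac{\sin\mu(T-t)}{\mu}\int_\Omega f_j(y_{j-1})\rho\,dx\,dt\ge-CM .
\]
This excludes some targets in $C_c^\infty(\Omega)$. The case $f_j\le M$ is symmetric.
\end{proof}

\subsection{Controls that are powers}
For two heat equations, Le Balc'h \cite{LB} found a way to avoid explicit trajectories; see also \cite{LBT}. He reads the second equation as a \emph{linear} control problem, and solves it with a control that is an \textbf{odd power of a regular function}. The root of this control is then the first unknown. His control minimizes a weighted $L^{(p+1)/p}$ norm, so it is the $p$-th power of a weighted adjoint state, and parabolic smoothing makes that state regular.

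We start from this idea. Waves have no smoothing, and no $L^q$ theory for $q\neq2$ when $N\ge2$, so the regularity of the root has to come from elsewhere. For internal controls we split the control region in two.
\begin{itemize}
\item In a \emph{core}, the solution is kept close to one along which the couplings are active. Small controls have regular roots there, once they have been made to vanish to high order at the boundary.
\item In the surrounding \emph{shell}, large controls are replaced by powers of rapidly oscillating functions, up to a small error which is cancelled from the core.
\end{itemize}
Replacing a control by oscillations with the same average is classical in convex integration \cite{G} and in control theory (see for instance \cite{AS}).

For boundary controls we linearize around a steady state and use a duality that resembles that of \cite{LB}. It suits waves because an adjoint state of the second equation is also a solution of the first one.

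\section{Main results}

\subsection{Definitions and standard facts}
We put $Q=[0,T]\times\Ob$ and $Q_\tau=[\tau,T-\tau]\times\Ob$. \emph{Smooth} means $C^\infty$ up to the boundary, and neighborhoods are relative to $Q$. Since $\nabla\rho\ne0$ on $\partial\Omega$, a smooth function that vanishes on $\partial\Omega$ can be divided by $\rho$, at the cost of one derivative in local estimates.

Let $A$ be the Dirichlet realization of $-\Delta$. For an integer $k\ge0$ and a compact interval $I$, set
\[
Z^k(I)=\bigcap_{i=0}^kC^i(I;H^{k-i}(\Omega)),\quad Z^k=Z^k([0,T]),\quad \cH^k=D(A^{k/2})\times D(A^{(k-1)/2}).
\]
We have $C^k(Q)\subset Z^k$ and $Z^{k+N}\subset C^k(Q)$. For $k>N/2$, $Z^k$ is an algebra, and composition with a smooth function is a smooth map of $Z^k$.

Let $L=\partial_t^2-c^2\Delta-a$, with $c>0$ and $a\in\R$. A \emph{free wave} is a solution of $L\varphi=0$ with Dirichlet conditions. The \emph{forward solution} with source $g$ solves $Lw=g$ with zero initial and boundary data. Its final state is denoted by $\xi(g)$. The next statement follows from the energy estimate, applied to time derivatives, and from elliptic regularity.

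\begin{prop}\label{reg}
Let $k\ge0$. A free wave belongs to $Z^{k+1}(I)$ if and only if its Cauchy data belong to $\cH^{k+1}$, and the two norms are equivalent. If $g\in Z^k$ vanishes near $t=0$, its forward solution satisfies $\norm{w}_{Z^{k+1}}\le C\norm{g}_{Z^k}$.
\end{prop}

We also need linear controls that are as regular as the data.

\begin{prop}\label{lin}
Let $cT>T(\omega)$. There are $\zeta_0\in C_c^\infty((0,T)\times\omega)$ and a linear map $\cC$, bounded from $\cH^{k+1}$ to $Z^k$ for every $k\ge0$, such that $\xi(\cC\eta)=\eta$. For $\eta\in\cH^{k+1}$, the control $\cC\eta$ is the product of $\zeta_0$ and a free wave in $Z^k$.
\end{prop}

\begin{proof}
For $a=0$, exact controllability in $\cH^1$ with a smooth spatial cutoff, in some time less than $T$, is dual to the definition of $T(\omega)$. By \cite{DO}, a compact perturbation of the generator that satisfies the Fattorini--Hautus test preserves exact controllability in all larger times. This covers $a\ne0$, because an eigenfunction of $A$ cannot vanish on an open set.

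Now use the theorem of Ervedoza and Zuazua \cite{EZ}. For an exactly controllable group with generator $\mathcal A$, the Hilbert Uniqueness Method with a smooth cutoff in time sends data in $D(\mathcal A^k)$ boundedly to adjoint states in $D(\mathcal A^{*k})$. Here both domains are $\cH^{k+1}$, and the control is a cutoff times a free wave in $Z^k$.
\end{proof}

For $g$ vanishing near $t=0$ and $t=T$, let $\cS g$ be the forward solution with source $g-\cC\xi(g)$. If $g$ and $\zeta_0$ are supported in $Q_\tau$, then
\begin{equation}\label{S}
\supp\cS g\subset Q_\tau,\qquad L\cS g=g\ \text{ outside }\supp\zeta_0,\qquad\norm{\cS g}_{Z^{k+1}}\le C_{k,\tau}\norm{g}_{Z^k}.
\end{equation}

To avoid writing compatibility conditions, we describe a state by the uncontrolled solution that it generates.

\begin{defi}
Let $y^0,y^1$ solve \eqref{NL} on $Q$ with $h=0$. A solution $(y,h)$ \emph{joins} them if $y=y^0$ near $t=0$, $y=y^1$ near $t=T$, and $h$ has compact support in $(0,T)\times\omega$.
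\begin{enumerate}
\item The system is \emph{globally exactly controllable} in time $T$ if any two smooth uncontrolled solutions are joined by a smooth solution.
\item It is \emph{locally exactly controllable} in time $T$ if this holds whenever $y^0$ and $y^1$ are small in $C^\ell(Q)$, for some integer $\ell$.
\end{enumerate}
\end{defi}

For \eqref{Casc}, all smooth Cauchy data that are compatible to every order, for instance data in $C_c^\infty(\Omega)$, generate smooth solutions on $Q$. For \eqref{NL}, the same is true of small data.

\subsection{Statements}

\begin{theo}\label{main1}
Assume that $f_j(\R)=\R$ for $2\le j\le n$. Then \eqref{Casc} is globally exactly controllable in every time $T>T^*$. In particular, this holds for \textup{(Power)} when all the $p_j$ are odd.
\end{theo}

\begin{rmk}
By Proposition \ref{obstruction}, surjectivity of the $f_j$ is necessary and sufficient for this conclusion to hold for every $\omega$. When $c_1=\min_jc_j$, the time is the one already required by the first equation. Indeed, if a transversally reflected ray of speed $c_1$ avoids $\overline\omega$ during $[0,T]$, Gaussian beams \cite{R} show that this equation is not controllable, even for smooth data.
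\end{rmk}

Put $r_1=1$ and $r_j=p_jr_{j-1}$. The second theorem allows feedback terms and gives the size of the control.

\begin{theo}\label{main2}
Assume that, for $2\le j\le n$,
\[
F_j=y_{j-1}^{p_j}\,k_j(y_{j-1},\dots,y_n)+l_j(y_j,\dots,y_n),
\]
where $p_j\ge3$ is odd, $k_j$ and $l_j$ are smooth, and $k_j(0)\ne0$. Then \eqref{NL} is locally exactly controllable in every time $T>T^*$, with controls satisfying
\begin{equation}\label{cost}
\norm{h}_{L^\infty(Q)}\le C\max_j\big(\norm{y^0_j}_{C^\ell(Q)}+\norm{y^1_j}_{C^\ell(Q)}\big)^{1/r_j}.
\end{equation}
Here $\ell$ depends only on $N$ and the exponents. For \textup{(Power)} with odd exponents, \eqref{cost} holds for data of any size.
\end{theo}

For heat equations, the maximum principle forbids even powers at all times \cite{LB}. Waves behave differently. Let $T_+(\omega)$ be the supremum of the times $T$ such that some nonzero smooth solution of $\partial_t^2\varphi=\Delta\varphi$, with Dirichlet conditions, is nonnegative on $(0,T)\times\omega$. Oscillation times of this kind were studied in \cite{CH}.

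\begin{theo}\label{main3}
Let $p_2,\dots,p_n$ be arbitrary positive integers.
\begin{enumerate}
\item There is $T_0<\infty$ such that \textup{(Power)} is globally exactly controllable in every time $T\ge T_0$.
\item If $n=2$, this holds in every time $T>\max(T^*,T_+(\omega)/c_2)$.
\end{enumerate}
\end{theo}

\begin{app}
Let $n=2$ and let $p_2$ be even.

If $\Omega=(0,1)$, a free wave of unit speed has zero mean in time over $(0,2)$ at every point. Hence $T_+(\omega)\le2$, and the system is controllable from any $\omega$ as soon as $T>2/\min(c_1,c_2)$.

If $\omega=\Ob$, in any dimension, then $T_+(\omega)=\pi/\sqrt{\lambda_1}$, because $\int_\Omega\varphi(t)\rho$ is a sinusoid of frequency $\sqrt{\lambda_1}$. The system is then controllable if and only if $T>\pi/(c_2\sqrt{\lambda_1})$.
\end{app}

Boundary controls and data of finite regularity are treated in Section \ref{secgen}. We do not determine the minimal time for even powers and a general $\omega$, nor for boundary controls.

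\section{Global exact controllability of the cascade}\label{secglobal}

This section proves Theorem \ref{main1}. For later use we replace $\Box_j$ by $L_j=\Box_j-a_j$. The constants $a_j$ are zero, except when all the $f_j$ are powers, in which case they are arbitrary.

Fix $T>T^*$. Let $\cS_j$ be the operator \eqref{S} for $L_j$. Choose a compact set $G\subset(0,T)\times\omega$ that contains the supports of the $n$ cutoffs $\zeta_0$. This is the core. The shell is the open set
\[
O=\big((0,T)\times(\omega\cap\Omega)\big)\setminus G .
\]
A map $y:Q\to\R^n$ is \emph{admissible} if it is smooth and vanishes on $\partial\Omega$. Its \emph{residuals} are
\[
R_1(y)=L_1y_1,\qquad R_j(y)=L_jy_j-f_j(y_{j-1})\quad(j\ge2).
\]
Thus $R_1$ is the control, and $R_2,\dots,R_n$ are fictitious controls that we must remove.

Errors can be sent into the core. Given smooth $e_2,\dots,e_n$ that vanish near $t=0$ and $t=T$, define $y'=\cT(y,e)$ by
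\begin{equation}\label{T}
y_1'=y_1,\qquad y_j'=y_j+\cS_j\big(f_j(y'_{j-1})-f_j(y_{j-1})-e_j\big).
\end{equation}
By \eqref{S}, $y'=y$ near $t=0$ and $t=T$, and
\begin{equation}\label{RT}
R_j(y')=R_j(y)-e_j\quad\text{outside }G,\qquad j\ge2 .
\end{equation}

\begin{defi}
An admissible $y$ is \emph{nondegenerate} if, for every $j\ge2$, the residual $R_j(y)$ vanishes near $G$ and the smooth function $\rho^{1-p_j}f_j'(y_{j-1})$ has no zero on $G$.
\end{defi}

We use four auxiliary results. The first three are proved in Section \ref{secroots}, and the last one in the appendix.

\begin{lem}\label{flat}
Let $y$ be admissible, let $R_2(y),\dots,R_n(y)$ be supported in a compact set $S$, and let $m\ge0$ be an integer. There is an admissible $y'$, with $y_1'=y_1$ and $y'=y$ outside $S$, such that $R_j(y')=\rho^mg_j$ for $j\ge2$, where the $g_j$ are smooth and supported in $S$.
\end{lem}

The next proposition says that small controls in the core have regular roots.

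\begin{prop}\label{roots}
There is an integer $\ell_0$, depending only on the exponents, with the following property. Let $\bar y$ be nondegenerate, and let $U$ be an open neighborhood of $G$ in which $R_j(\bar y)=0$ for $j\ge2$. Let $y$ be admissible, with $R_j(y)=0$ in $U\setminus G$ for $j\ge2$.

If $y$ is close enough to $\bar y$ in $C^{\ell_0}(U)$, there is an admissible $\tilde y$, equal to $y$ outside $G$, such that $R_j(\tilde y)=0$ in $U$ for $j\ge2$. Moreover, $\tilde y\to\bar y$ in $C^2(U)$ as $y\to\bar y$ in $C^{\ell_0}(U)$.
\end{prop}

In particular, $\tilde y$ is again nondegenerate when $y$ is close to $\bar y$. In the shell, errors will be small only in a weaker sense.

\begin{defi}
A sequence of smooth functions, supported in a common $Q_\tau$ with $\tau>0$, is \emph{negligible} if:
\begin{itemize}
\item it tends to zero uniformly on $Q$, with all its derivatives in $x$;
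\item outside some compact subset of $((0,T)\times\Omega)\setminus G$, it tends to zero uniformly with all its derivatives in $(t,x)$.
\end{itemize}
\end{defi}

\begin{prop}\label{osc}
Let $f:\R\to\R$ be smooth and onto, let $u$ be smooth on $Q$, and let $g\in C_c^\infty(O)$. There are smooth functions $z^\nu$, supported in a fixed compact subset of $O$, and negligible sequences $b_0^\nu$, $b_1^\nu$ such that
\[
f(u+z^\nu)=f(u)+g+b_0^\nu+\partial_tb_1^\nu .
\]
\end{prop}

\begin{lem}\label{negl}
If $b_0^\nu$ and $b_1^\nu$ are negligible, so is $\cS_j(b_0^\nu+\partial_tb_1^\nu)$. So is $f(u+b_0^\nu)-f(u)$, for all smooth $f$ and $u$.
\end{lem}

Fix two smooth uncontrolled solutions $y^0$ and $y^1$. For $1\le j\le n$, a \emph{$j$-path} is a nondegenerate map $y$, equal to $y^0$ near $t=0$ and to $y^1$ near $t=T$, such that
\[
R_1(y)\in C_c^\infty((0,T)\times\omega),\qquad R_i(y)\in C_c^\infty(O)\ \ (2\le i\le j),\qquad R_i(y)=0\ \ (i>j).
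\]
We are looking for a $1$-path.

\subsection{First step: a trajectory with $n$ controls}

\begin{prop}\label{step1}
There exists an $n$-path.
\end{prop}

\begin{proof}
\textbf{Step 1: a nondegenerate map.} Suppose that the $a_j$ vanish. Put $P_1=\delta\rho$, and solve $-c_j^2\Delta P_j=f_j(P_{j-1})$ with Dirichlet conditions. All the $P_j$ tend to zero with $\delta$. For small $\delta>0$, if $P_{j-1}/\rho$ has no zero on $\Ob$, then $f_j(P_{j-1})$ has a strict sign in $\Omega$. By the maximum principle and Hopf's lemma, $P_j/\rho$ has no zero either. Since $f_j'(s)/s^{p_j-1}$ is nonzero near $s=0$, the map $P$ is nondegenerate.

If the $f_j$ are powers and the $a_j$ are arbitrary, take instead $P_j=e^{\mu r_jt}\Phi_j(x)$, where $\mu^2>\max|a_j|$, $\Phi_1=\rho$ and
\[
(\mu^2r_j^2-a_j-c_j^2\Delta)\Phi_j=\Phi_{j-1}^{p_j},\qquad\Phi_j|_{\partial\Omega}=0 .
\]
The same argument applies.

\textbf{Step 2: gluing.} Let $\vartheta(t)$ be smooth, equal to $1$ near $0$ and to $0$ near $T$. Put $y^\sharp=\vartheta y^0+(1-\vartheta)y^1$ and
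\[
y_1^*=y_1^\sharp-\cS_1L_1y_1^\sharp,\qquad y_j^*=y_j^\sharp+\cS_j\big(f_j(y^*_{j-1})-L_jy_j^\sharp\big).
\]
Then $y^*$ has the required values near $t=0$ and $t=T$, and its residuals are supported in $G$. Take $\zeta\in C_c^\infty((0,T)\times\omega)$ equal to $1$ near $G$, and set $y=\zeta P+(1-\zeta)y^*$. This map is nondegenerate. Its residuals are supported in $\supp\zeta$, and those with $j\ge2$ are supported in a compact set $S$ disjoint from $G$.

\textbf{Step 3: leaving the boundary.} Let $m=\ell_0+N+1$. By Lemma \ref{flat}, we may assume that $R_j(y)=\rho^mg_j$ for $j\ge2$. Take $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $e_j^\nu=\beta(\nu\rho)\rho^mg_j$. Then $R_j(y)-e^\nu_j\in C_c^\infty(O)$, and $e^\nu\to0$ in $C^{m-1}(Q)$ as $\nu\to\infty$.

By \eqref{S} and \eqref{T}, $\cT(y,e^\nu)\to y$ in $Z^{m-1}$, hence in $C^{\ell_0}(Q)$. By \eqref{RT}, Proposition \ref{roots} applies to $\cT(y,e^\nu)$ for large $\nu$, with $\bar y=y$ and $U=Q\setminus S$. It produces an $n$-path.
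\end{proof}

\subsection{Second step: removing one control}

\begin{prop}\label{step2}
Let $2\le j\le n$. If there is a $j$-path, there is a $(j-1)$-path.
\end{prop}

\begin{proof}
Let $y$ be a $j$-path. Apply Proposition \ref{osc} with $f=f_j$, $u=y_{j-1}$ and $g=R_j(y)$. Let $y^\nu$ be obtained from $y$ by adding $z^\nu$ to the component $y_{j-1}$. Only two residuals change:
\[
R_{j-1}(y^\nu)=R_{j-1}(y)+L_{j-1}z^\nu,\qquad R_j(y^\nu)=-b_0^\nu-\partial_tb_1^\nu .
\]
Put $e_j^\nu=R_j(y^\nu)$, $e_i^\nu=0$ for $i\ne j$, and $\hat y^\nu=\cT(y^\nu,e^\nu)$. The components of index $i<j$ are unchanged by this operation. For $i\ge j$, the sequence $\hat y_i^\nu-y_i$ is negligible, by Lemma \ref{negl} and induction on $i$, and $R_i(\hat y^\nu)$ is supported in $G$ by \eqref{RT}.

Choose an open neighborhood $U$ of $G$ that avoids the supports of the $z^\nu$, the supports of $R_2(y),\dots,R_j(y)$, and the compact sets attached to these negligible sequences. In $U$ we have $\hat y^\nu\to y$ with all derivatives, and $R_i(\hat y^\nu)=0$ in $U\setminus G$ for $i\ge2$. For large $\nu$, Proposition \ref{roots} turns $\hat y^\nu$ into a $(j-1)$-path.
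\end{proof}

\subsection{Conclusion}
Propositions \ref{step1} and \ref{step2} give a $1$-path $y$. With $h=R_1(y)$, it joins $y^0$ to $y^1$. This proves Theorem \ref{main1}.

\begin{rmk}
Take $n=2$, $f_2(s)=s^p$ with $p$ odd, and $y_1^0=y^1_1=0$. The construction keeps $y_1$ compactly supported in $(0,T)\times\omega$. Thus any two smooth free waves can be joined by a control of the form $w^p$, with $w\in C_c^\infty((0,T)\times\omega)$. This is the counterpart for waves of the key proposition of \cite{LB}.
\end{rmk}

\section{Controls for the wave equation that have a regular root}\label{secroots}

In view of Section \ref{seclocal}, we let the nonlinearity depend on a parameter. Let $F_1^\eps(y_1,\dots,y_n)$ and $F_j^\eps(y_{j-1},\dots,y_n)$ be smooth functions of $(\eps,y)$ such that
\begin{equation}\label{family}
F_1^0=0,\qquad F_j^0=f_j(y_{j-1}),\qquad\frac{\partial F_j^\eps}{\partial y_{j-1}}=y_{j-1}^{p_j-1}q_j^\eps(y_{j-1},\dots,y_n),
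\end{equation}
with $q_j^\eps(y)$ smooth in $(\eps,y)$. Put $R_j^\eps(y)=L_jy_j-F_j^\eps(y)$. The constant family $F^\eps=F^0$ satisfies \eqref{family}.

\subsection{Vanishing at the boundary}

\begin{proof}[Proof of Lemma \ref{flat}]
We prove the lemma for $R^\eps$. Let $\gamma\in C^\infty(\Ob)$ be equal to $|\nabla\rho|^{-2}$ near $\partial\Omega$. For $i\ge0$,
\[
L_j(\rho^{i+2}\psi)=-c_j^2(i+1)(i+2)|\nabla\rho|^2\rho^i\psi+\rho^{i+1}M\psi,
\]
where $M$ is a second order operator with smooth coefficients. The function $(1-\gamma|\nabla\rho|^2)/\rho$ is smooth. Therefore
\begin{equation}\label{onestep}
\rho^ig+L_j\Big(\frac{\rho^{i+2}\gamma g}{c_j^2(i+1)(i+2)}\Big)=\rho^{i+1}M'g
\end{equation}
for another such operator $M'$.

Suppose that $R^\eps_j(y)=\rho^ig_j$ for all $j\ge2$, with $g_j$ supported in $S$. This is true for $i=0$. Add to each $y_j$, $j\ge2$, the function in parentheses in \eqref{onestep}, with $g=g_j$. The nonlinear terms change by $\rho^{i+2}$ times a combination of $g_2,\dots,g_n$ with smooth coefficients. So the new residuals are $\rho^{i+1}g_j'$, with $g_j'$ smooth and supported in $S$. We repeat this $m$ times.
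\end{proof}

Iterating \eqref{onestep} also gives a linear statement. Every smooth $g$ can be written
\begin{equation}\label{linflat}
g=L_j(\rho^2M_1g)+\rho^mM_2g,
\end{equation}
where $M_1$ and $M_2$ are differential operators of order at most $2m$ with smooth coefficients.

\subsection{Exact roots in the core}
Proposition \ref{roots} is a special case of the following.

\begin{prop}\label{rootseps}
Proposition \ref{roots} remains true if the residuals of $y$ and $\tilde y$ are computed with $R^\eps$ and $\eps$ is small. In that case $\tilde y\to\bar y$ in $C^2(U)$ as $(y,\eps)\to(\bar y,0)$.
\end{prop}

\begin{proof}
We work in $U$ and modify $y$ finitely many times. The number of modifications depends only on the exponents, and each costs at most three derivatives in the estimates. This determines $\ell_0$. Call a smooth function \emph{small} if it is supported in $G$ and tends to zero as $(y,\eps)\to(\bar y,0)$, together with the derivatives not yet spent. At the start, $R_2^\eps(y),\dots,R^\eps_n(y)$ are small.

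Put $m_j=\sum_{i=2}^j(p_i+1)$. We show by descending induction on $j$ that, after adding to $y$ small functions that vanish on $\partial\Omega$,
\begin{equation}\label{ind}
R_i^\eps(y)=0\ \ (i>j),\qquad R_i^\eps(y)=\rho^{m_j}g_i\ \text{ with $g_i$ small}\ \ (2\le i\le j).
\end{equation}
For $j=n$ this follows from the proof of Lemma \ref{flat}, which is local and preserves smallness.

Assume \eqref{ind} for some $j\ge2$, and write $p=p_j$ and $y_{j-1}=\rho u$. Replacing $y_{j-1}$ by $y_{j-1}+\rho\psi$ increases $F_j^\eps$ by $\rho^p\psi H$, where, by \eqref{family},
\[
H=\int_0^1(u+\sigma\psi)^{p-1}\,q_j^\eps\big(\rho(u+\sigma\psi),y_j,\dots,y_n\big)\,d\sigma .
\]
So the $j$-th residual disappears if
\begin{equation}\label{rooteq}
\psi H=\rho^{m_j-p}g_j .
\end{equation}
For $(y,\eps,\psi)=(\bar y,0,0)$ we have $H=\rho^{1-p}f_j'(\bar y_{j-1})$, which is bounded away from zero near $G$. By the implicit function theorem, applied at each point, \eqref{rooteq} has a unique solution $\psi$ close to zero in a neighborhood of $G$. It depends smoothly on $\rho,u,y,g_j$ and $\eps$, and it vanishes outside $G$. We extend it by zero.

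The increment of $y_{j-1}$ is $\rho\psi=\rho^{m_{j-1}+2}g_j/H$, and $g_j/H$ is small. The residuals of index $i>j$ do not involve $y_{j-1}$. Those of index $i<j$ change by $\rho^{m_{j-1}}$ times a small function, since $L_{j-1}$ has order two. This is \eqref{ind} for $j-1$. The case $j=1$ is the assertion.
\end{proof}

\subsection{Approximate roots in the shell}

\begin{proof}[Proof of Proposition \ref{osc}]
Choose $\chi_0,\chi\in C_c^\infty(O)$ with $\chi_0\ge|g|$ and $\chi=1$ on $\supp\chi_0$. Since $f$ is onto, there are real numbers $M_\pm$ such that, in
\[
\theta_+=\frac{\chi_0+g}{f(M_+)-f(u)},\qquad\theta_-=\frac{\chi_0}{f(u)-f(M_-)},
\]
the denominators are positive and $0\le\theta_\pm\le1/4$. These functions are smooth, and
\begin{equation}\label{mean}
\theta_+\big(f(M_+)-f(u)\big)+\theta_-\big(f(M_-)-f(u)\big)=g .
\end{equation}
We shall make $u+z^\nu$ spend a fraction $\theta_\pm$ of the time at the value $M_\pm$.

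Let $\beta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\nu\ge9$ and $0\le\theta\le1/4$, set
\[
\Pi(\theta,\sigma)=\beta(\nu\sigma)-\beta(\nu(\sigma-\theta)-1).
\]
As a function of $\sigma$, this pulse is supported in $[0,1/2)$. It consists of a plateau of height $1$ and length $\theta$, and of two ramps of length $1/\nu$ whose shape does not depend on $\theta$. For $0\le\sigma\le1$, put
\[
Z(t,x,\sigma)=\chi\,\big[(M_+-u)\Pi(\theta_+,\sigma)+(M_--u)\Pi(\theta_-,\sigma-\tfrac12)\big],
\]
and extend $Z$ to a smooth function of period $1$ in $\sigma$.

Let $b=f(u+Z)-f(u)-g$. By \eqref{mean}, only the ramps contribute to the mean of $b$. Hence $\int_0^1b\,d\sigma=b_*/\nu$, where $b_*(t,x)$ is smooth, supported in $\supp\chi$, and independent of $\nu$. Write $b=b_*/\nu+\partial_\sigma B$, with $B$ smooth, periodic in $\sigma$, and zero outside $\supp\chi$.

Choose $\lambda\ge1+\nu\norm{B}_{C^\nu}$, and define
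\[
z^\nu=Z(t,x,\lambda t),\qquad b_1^\nu=\frac1\lambda B(t,x,\lambda t),\qquad b_0^\nu=\frac{b_*}\nu-\frac1\lambda(\partial_tB)(t,x,\lambda t).
\]
Then $b(t,x,\lambda t)=b_0^\nu+\partial_tb_1^\nu$. Both sequences are supported in $\supp\chi$, and each of their derivatives in $x$ is $O(1/\nu)$. They are therefore negligible.
\end{proof}

\section{Local exact controllability of general nonlinear systems}\label{seclocal}

Here $f_j(s)=s^{p_j}$. A \emph{loop} is a $1$-path for $y^0=y^1=0$. By Section \ref{secglobal}, loops exist when the exponents are odd and $T>T^*$. They serve as reference trajectories for the return method. The next statement does not depend on the parity of the exponents.

\begin{prop}\label{return}
Assume that there is a loop $\bar y$, and let $F^\eps$ satisfy \eqref{family}. Put $\ell=\ell_0+N+2$. There are $\delta,C>0$ such that, for $|\eps|\le\delta$, any two admissible solutions of $R^\eps(y)=0$ with $C^\ell(Q)$ norm at most $\delta$ are joined by a smooth solution with $\norm{h}_{L^\infty}\le C$.
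\end{prop}

\begin{proof}
Let $y^0,y^1$ be two such solutions, and let $\vartheta$ be as in Proposition \ref{step1}. Fix $\tau>0$ such that $Q_\tau$ contains $G$ and the supports of $\bar y$ and $\vartheta'$. Put
\[
y=\bar y+\vartheta y^0+(1-\vartheta)y^1,\qquad e=R^\eps(y)-R(\bar y),\qquad s=\ell_0+N .
\]
Then $e$ is supported in $Q_\tau$, and $(y,e)\to(\bar y,0)$ in $Z^s$ as $\delta\to0$. In the Banach space of the maps $w\in(Z^s)^n$ supported in $Q_\tau$, consider the equation
\begin{equation}\label{fixed}
w_j=\cS_j\big(F_j^\eps(y+w)-F_j^\eps(y)-e_j\big),\qquad1\le j\le n .
\end{equation}
At $(w,y,e,\eps)=(0,\bar y,0,0)$, the differential of the right-hand side with respect to $w$ is strictly lower triangular, hence nilpotent. The implicit function theorem gives a solution $w$, which tends to zero in $Z^s\subset C^{\ell_0}(Q)$ with $\delta$. Since $\cS_j$ gains one derivative, \eqref{fixed} shows that $w$ is smooth.

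Outside $G$ we have $R^\eps(y+w)=R^\eps(y)-e=R(\bar y)$. Proposition \ref{rootseps}, with $U=Q$, turns $y+w$ into a map $\tilde y$ with $R_j^\eps(\tilde y)=0$ for $j\ge2$. The control $h=R_1^\eps(\tilde y)$ is supported in $G\cup\supp R_1(\bar y)$. It is bounded because $\tilde y$ is close to $\bar y$ in $C^2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $l_1=F_1$ and $a_j=\partial l_j/\partial y_j(0)$. Let $\kappa_1=1$ and $\kappa_j=k_j(0)\kappa_{j-1}^{p_j}$. The substitution $y_j=\kappa_j\eps^{r_j}Y_j$ turns \eqref{NL} into $R_1^\eps(Y)=h/\eps$ and $R_j^\eps(Y)=0$ for $j\ge2$, where
\[
F_j^\eps(Y)=Y_{j-1}^{p_j}\frac{k_j(y)}{k_j(0)}+\frac{l_j(y)}{\kappa_j\eps^{r_j}}-a_jY_j .
\]
The first term is absent for $j=1$. We have $l_j(0)=0$, and $r_i>r_j$ for $i>j$. By Taylor's formula, this family extends smoothly to $\eps=0$ and satisfies \eqref{family}.

Let $d$ be the maximum in \eqref{cost}; we may assume $d>0$. Take $\eps=Md$. If the constant $M$ is large, the rescaled data have norm at most $\delta$. If $d$ is then small, $\eps\le\delta$. Proposition \ref{return} gives a control with $\norm h_{L^\infty}\le CMd$.

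System (Power) is invariant under the scaling, so in that case we use the constant family and need no restriction on $d$.
\end{proof}

\begin{rmk}\label{looprmk}
The last argument shows that, whatever the exponents, \textup{(Power)} is globally exactly controllable in time $T$ as soon as it has a loop. All that is used about $G$ is the existence of operators $\cS_j$ satisfying \eqref{S} with $\supp\zeta_0\subset G$.
\end{rmk}

\section{Even powers, boundary controls and finite regularity}\label{secgen}

In this section $a_j=0$ and $f_j(s)=s^{p_j}$.

\subsection{Arbitrary exponents}
By Remark \ref{looprmk}, Theorem \ref{main3} reduces to finding a loop. For part (1) we move slowly to a steady state, as in \cite{CT}. For part (2) we use nonnegative controls, which were studied for linear waves in \cite{PZ}.

\begin{proof}[Proof of Theorem \ref{main3}(1)]
Fix $T_1>T^*$ and a core $G$ for the interval $[0,T_1]$. Take $\chi\in C_c^\infty(\omega)$, nonnegative and equal to $1$ on the projection of $G$. Put $\Phi_1=\rho\chi$ and $\Phi_j=c_j^{-2}A^{-1}\Phi_{j-1}^{p_j}$. By Hopf's lemma, $\Phi$ is nondegenerate.

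Let $\alpha$ be smooth, with $\alpha=0$ near $0$ and $\alpha=1$ on $[1,\infty)$. On $[0,2/\eps]$, put $y_1^\eps=\alpha(\eps t)\Phi_1$, and let $y_j^\eps$ be the forward solution with source $(y_{j-1}^\eps)^{p_j}$. In the variable $\sigma=\eps t\in[0,2]$, each equation has the form $\eps^2\partial_\sigma^2w-c^2\Delta w=g$. Multiplying by $\partial_\sigma w$ and integrating by parts, we get
\[
\tfrac12\big(\eps^2\norm{\partial_\sigma w}_{L^2}^2+c^2\norm{\nabla w}_{L^2}^2\big)=(g,w)_{L^2}-\int_0^\sigma(\partial_\sigma g,w)_{L^2}.
\]
Thus $\sup_\sigma\norm w_{H^1}\le C\norm g_{C^1([0,2];L^2)}$, uniformly in $\eps\le1$. The same estimate applies to all the $\partial_\sigma^iw$, and elliptic regularity gives the derivatives in $x$.

By induction on $j$, the $y_j^\eps$ are bounded in $C^\infty([0,2]\times\Ob)$ as functions of $(\sigma,x)$. The equations then give $y^\eps=\Phi+O(\eps^2)$ for $\sigma\in[1,2]$, with all derivatives.

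Let $T=2/\eps+T_1$, and identify the window $[1/\eps,1/\eps+T_1]$ with $[0,T_1]$. Define $y$ as $y^\eps(t)$ before the window, as $y^\eps(T-t)$ after it, and by interpolation with a fixed cutoff $\vartheta$ inside it. The residuals $e_j=R_j(y)$, $j\ge2$, are supported in $\supp\vartheta'\times\Ob$. In the window, $y\to\Phi$ and $e\to0$ with all derivatives, so $\cT(y,e)\to\Phi$.

For small $\eps$, Proposition \ref{roots} with $\bar y=\Phi$ gives a loop on $[0,T]$, whose core is the translate of $G$. The system is therefore controllable in this time $T$. For larger times, continue the solution by $y^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Put $p=p_2$. The maps $\xi$, $\cC$ and $\cS$ are those of $\Box_2$.

\textbf{Step 1.} The convex cone of the states $\xi(g)$, with $0\le g\in C_c^\infty((0,T)\times(\omega\cap\Omega))$, is dense in every $\cH^k$. Otherwise, the Hahn--Banach theorem gives a nonzero free wave with distributional data in $\cH^{1-k}$ which is nonnegative in $(0,T)\times(\omega\cap\Omega)$. Convolve it in time with a narrow nonnegative mollifier. The result is a nonzero smooth free wave, nonnegative in $\omega$ during a time arbitrarily close to $T$. This contradicts $c_2T>T_+(\omega)$.

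\textbf{Step 2.} Let $0\le\zeta\in C_c^\infty((0,T)\times\omega)$ be equal to $1$ on $G$. By Step 1, choose $g\ge0$ so that $\xi(\rho^p\zeta+g)$ is small in $\cH^{2p+N+1}$. Then take $\tilde\zeta\in C_c^\infty((0,T)\times\omega)$ equal to $1$ on the supports of $\zeta$ and $g$, and put
\[
\tilde g=\rho^p(\zeta+\delta\tilde\zeta^p)+g .
\]
For small $\delta>0$, the control $\cC\xi(\tilde g)$ is small in $C^{2p}(Q)$. By \eqref{linflat}, it can be written $\Box_2w+\rho^pr$, where $w$ and $r$ are smooth and supported in $G$, $w$ vanishes on $\partial\Omega$, and $|r|\le1/2$. Set
\[
\bar y_1=\rho\,\tilde\zeta\,\big(\delta+\zeta-r+g/\rho^p\big)^{1/p},\qquad\bar y_2=\cS\tilde g+w .
\]
The quantity in parentheses is smooth and at least $\delta$. So $\bar y_1$ is smooth, and $\bar y_1/\rho>0$ on $G$. Finally, $\Box_2\bar y_2=\tilde g-\rho^pr=\bar y_1^p$. Hence $\bar y$ is a loop.
\end{proof}

\subsection{One boundary control}
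Let $\Gamma$ be an open subset of $\partial\Omega$, and let $\Box=\partial_t^2-\Delta$. Consider
\begin{equation}\tag{Bd}\label{Bd}
\Box u=0,\qquad\Box v=u^p,\qquad u|_{\partial\Omega}=h,\qquad v|_{\partial\Omega}=0,
\end{equation}
where $h$ now has compact support in $(0,T)\times\Gamma$. Fictitious controls can no longer be removed algebraically, since $u$ obeys its equation everywhere.

Let $\cF^k$ be the space of free waves on $\R\times\Omega$ with data in $\cH^k$, with the conserved norm $\norm\varphi_k^2=\norm{A^{k/2}\varphi}_{L^2}^2+\norm{A^{(k-1)/2}\partial_t\varphi}_{L^2}^2$. We assume that, for some compact set $\Gamma_0\subset\Gamma$ and some time $T'$,
\begin{equation}\label{bobs}
\norm\varphi_1^2\le C\int_0^{T'}\!\!\int_{\Gamma_0}|\partial_n\varphi|^2\qquad(\varphi\in\cF^1).
\end{equation}
This holds under the geometric control condition of \cite{BLR}.

\begin{theo}\label{main4}
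Assume \eqref{bobs}, and let $p\ge1$ and $s>N/2$ be integers. For all sufficiently large $T$, any two uncontrolled solutions of \eqref{Bd} in $Z^s\times Z^{s+1}$ are joined by a solution in the same space.
\end{theo}

We use the boundary version of Proposition \ref{lin}, proved in \cite[Section 5]{EZ}. There are a time $T_0$ and a linear map, bounded from $\cF^k$ to $Z^k([0,T_0])$ for every $k\ge1$, which sends $\varphi$ to a solution of $\Box u=0$ equal to $\varphi$ near $t=0$ and to zero near $t=T_0$. Its boundary values are supported in a fixed compact subset of $(0,T_0)\times\Gamma_1$, where $\Gamma_1\subset\Gamma$ is compact. We say that this solution \emph{switches $\varphi$ off}. Reversing time, we can also switch $\varphi$ on.

For a source $g$ with compact support in time, let $\cW g$ be the free wave that agrees with its forward solution for large times. The conserved pairing $\langle w,\varphi\rangle=\int_\Omega(\varphi\,\partial_tw-w\,\partial_t\varphi)$ identifies $\cF^1$ with the dual of $\cF^0$, and
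\begin{equation}\label{dual}
\langle\cW g,\varphi\rangle=\iint g\varphi .
\end{equation}
The proof can be interpreted through the functional
\[
J(\varphi)=\frac1{p+1}\iint\theta(t)\,(\Phi+\varphi)^{p+1}-\langle w,\varphi\rangle
\]
on free waves, where $\theta$ is a cutoff and $\Phi$ is harmonic. For $\Phi=0$, it is the analogue of the functional dual to the minimization problem of \cite{LB}. Its critical points satisfy $\cW(\theta(\Phi+\varphi)^p)=w$, and $\Phi+\varphi$ solves the first equation of \eqref{Bd}. The shift by $\Phi$ makes the Hessian at $\varphi=0$ coercive. Over a long time it dominates the terms created by switching $\varphi$ on and off, an effect already used for linear cascades in \cite{RT,AB}.

\begin{proof}[Proof of Theorem \ref{main4}]
Put $T_1=T_0+1$ and $T=2T_1+D$. The constants below do not depend on the large parameter $D$.

\textbf{Step 1: the steady state.} Let $\Phi$ be harmonic, with smooth nonnegative boundary values supported in $\Gamma$ and equal to $1$ on $\Gamma_1$. Then $\Phi>0$ on $\Omega\cup\Gamma_1$. Take $\zeta\in C_c^\infty((0,T_0)\times\{\Phi>0\})$ equal to $1$ near the support of the boundary controls.

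If $u$ switches $w\in\cF^1$ off, then $(1-\zeta)u$ satisfies the Dirichlet condition and goes from $w$ to zero. Its source is supported in $\supp\zeta$, with $L^2$ norm at most $C\norm w_1$. By \eqref{dual},
\begin{equation}\label{wobs}
\norm\varphi_0^2\le C\int_0^{T_0}\!\!\int_\Omega\Phi^{p-1}\varphi^2\qquad(\varphi\in\cF^0).
\end{equation}

\textbf{Step 2: the Hessian.} Let $0\le\theta\le1$ be smooth, supported in $[T_1,T_1+D]$, and equal to $1$ on $[T_1+1,T_1+D-1]$, with derivatives bounded independently of $D$. Put $\Lambda\varphi=\cW(p\theta\Phi^{p-1}\varphi)$.

Summing \eqref{wobs} over consecutive intervals gives $\langle\Lambda\varphi,\varphi\rangle\ge C^{-1}D\norm\varphi_0^2$. By the Lax--Milgram theorem, $\Lambda:\cF^0\to\cF^1$ has an inverse of norm at most $C/D$.

Next, $\partial_t^s:\cF^{k+s}\to\cF^k$ is a surjective isometry, and $\partial_t$ commutes with $\cW$. The derivatives of $\theta$ are supported in two unit intervals. By Leibniz's rule, $\partial_t^s\Lambda\partial_t^{-s}-\Lambda$ has norm at most $C$ from $\cF^0$ to $\cF^1$. For large $D$, a Neumann series shows that $\Lambda:\cF^s\to\cF^{s+1}$ is invertible, with
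\begin{equation}\label{inv}
\norm{\Lambda^{-1}w}_s\le CD^{-1}\norm w_{s+1}.
\end{equation}

\textbf{Step 3: reduction to one equation.} Let $(u^0,v^0)$ and $(u^1,v^1)$ be the given solutions. By the scaling $(u,v)\mapsto(\eps u,\eps^pv)$, we may assume that their norms are at most $1$.

Starting from $u^0$, raise the boundary value smoothly to $\Phi|_{\partial\Omega}$ during $[0,1]$. The solution then differs from $\Phi$ by a free wave of norm at most $C$ in $\cF^s$, which we switch off during $[1,T_1]$. Proceed symmetrically from $t=T$. This gives a solution $u^*$ of the first equation, equal to $u^0$ near $0$, to $\Phi$ on $[T_1,T_1+D]$, and to $u^1$ near $T$.

Using fixed cutoffs in $[0,1]$ and $[T-1,T]$, interpolate between $v^0$, the steady state $A^{-1}\Phi^p$, and $v^1$. Call the result $v^*$. Then $e=\Box v^*-(u^*)^p$ satisfies $\norm e_{Z^s}\le C$, and vanishes near $0$, near $T$, and on $[T_1,T_1+D]$.

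For $\varphi\in\cF^s$, let $E\varphi$ be equal to $\varphi$ on $[T_1,T_1+D]$, switched on during $[1,T_1]$, switched off during $[T_1+D,T-1]$, and zero elsewhere. Put $u=u^*+E\varphi$. Let $v$ be the sum of $v^*$ and the forward solution with source $u^p-(u^*)^p-e$. Then $(u,v)\in Z^s\times Z^{s+1}$ solves \eqref{Bd}. It joins the two given solutions provided that
\begin{equation}\label{EL}
\Lambda\varphi+\mathcal N(\varphi)=\cW e,\quad\text{where}\quad\mathcal N(\varphi)=\cW\big(u^p-(u^*)^p-p\theta\Phi^{p-1}\varphi\big).
\end{equation}

\textbf{Step 4: solution of \eqref{EL}.} By Proposition \ref{reg} and a partition of unity in time,
\[
\norm{\cW g}_{s+1}\le C\sum_{i\in\mathbb Z}\norm g_{Z^s([i,i+1])}.
\]
Hence $\norm{\cW e}_{s+1}\le C$. Where $\theta=1$, the source defining $\mathcal N$ is $(\Phi+\varphi)^p-\Phi^p-p\Phi^{p-1}\varphi$, which is at least quadratic in $\varphi$. The remaining times have bounded total length. So $\mathcal N(0)=0$, and $\mathcal N:\cF^s\to\cF^{s+1}$ has Lipschitz constant at most $C(1+Dr)$ on the ball of radius $r\le1$.

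Take $r=D^{-1/2}$. By \eqref{inv}, for large $D$ the map $\varphi\mapsto\Lambda^{-1}(\cW e-\mathcal N(\varphi))$ is a contraction of this ball. Its fixed point solves \eqref{EL}.
\end{proof}

\subsection{Internal controls for data of finite regularity}
For two equations, smoothness of the data is not needed when the control region stays away from the boundary. The following statement covers the setting of Theorem \ref{zhang}, and loses no derivative when the speeds are equal.

\begin{prop}
Consider \textup{(Power)} with $n=2$, $p=p_2\ge2$ and $\omega\subset\Omega$. Let $T>T^*$; if $p$ is even, assume also that $c_2T>T_+(\omega)$. Let $s>N/2+1$ be an integer.

Any two uncontrolled solutions in $Z^s\times Z^{s+1}$ are joined by a solution in the same space. The control belongs to $Z^{s-2}$, and to $Z^{s-1}$ if $c_1=c_2$.
\end{prop}

\begin{proof}
Let $\bar y$ be a loop. By scaling, we may assume that $y^0$ and $y^1$ are small. Put $y=\bar y+\vartheta y^0+(1-\vartheta)y^1$ and
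\[
u=y_1-\cS_1\Box_1(y_1-\bar y_1),\qquad v=y_2+\cS_2(u^p-\Box_2y_2).
\]
The commutators of $\Box_j$ with $\vartheta$ have order one. So the arguments of $\cS_1$ and $\cS_2$ are small in $Z^{s-1}$ and $Z^s$ respectively. It follows that $u$ is close to $\bar y_1$ in $Z^s$, that $\Box_1u\in Z^{s-1}$ is supported in $(0,T)\times\omega$, and that $v\in Z^{s+1}$.

Moreover, $\Box_2v=u^p+g$, where $g$ is small in $Z^s$ and supported in $G$. Since $\bar y_1$ has no zero on $G$, the function $\tilde u=u(1+g/u^p)^{1/p}$, read as $u$ outside $G$, belongs to $Z^s$. The pair $(\tilde u,v)$ joins $y^0$ to $y^1$, with $h=\Box_1\tilde u\in Z^{s-2}$.

By Proposition \ref{lin}, $g$ is a cutoff times a free wave, so $\Box_2g\in Z^{s-1}$. If $c_1=c_2$, the chain rule expresses $h$ through $u$, $g$, their first derivatives, $\Box_1u$ and $\Box_2g$. All of these lie in the algebra $Z^{s-1}$.
\end{proof}

\appendix
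\section{Proof of Lemma \ref{negl}}

The second assertion follows from the chain rule, since derivatives in $x$ of a composition involve only derivatives in $x$.

For the first, take $\zeta\in C_c^\infty(((0,T)\times\Omega)\setminus G)$ equal to $1$ near the compact sets attached to $b_0^\nu$ and $b_1^\nu$. The source $(1-\zeta)b_0^\nu+\partial_t((1-\zeta)b_1^\nu)$ tends to zero in $C^\infty(Q)$. By Proposition \ref{reg}, so does its forward solution.

The functions $\zeta b_i^\nu$ are supported away from $\partial\Omega$, so they tend to zero in $C([0,T];D(A^k))$ for every $k$. By Duhamel's formula, their forward solutions $W_i^\nu$ tend to zero in $C^1([0,T];D(A^k))$ for every $k$. The forward solution with source $\zeta b_0^\nu+\partial_t(\zeta b_1^\nu)$ is $W_0^\nu+\partial_tW_1^\nu$, and it therefore tends to zero with all its derivatives in $x$. Outside $\supp\zeta$ we have $\partial_t^2W_i^\nu=(c_j^2\Delta+a_j)W_i^\nu$, so there all derivatives in $(t,x)$ tend to zero.

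Near $t=T$, the full forward solution is thus a free wave that tends to zero with all its derivatives. By Propositions \ref{reg} and \ref{lin}, the control $\cC\xi(b_0^\nu+\partial_tb_1^\nu)$ and its forward solution tend to zero in $C^\infty(Q)$. Together with the support property in \eqref{S}, this shows that $\cS_j(b_0^\nu+\partial_tb_1^\nu)$ is negligible. \qed

\end{document}
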